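\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{con}[theo]{Conjecture}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\bA}{\mathbb A}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Finite part of operator K-theory for groups with detectable torsion and its collapse in reduced group $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent Abstract:} Weinberger and Yu conjectured that torsion elements of distinct orders give independent classes in the K-theory of the maximal group $C^*$-algebra, and proved this for groups finitely embeddable into Hilbert space. We prove the conjecture whenever one K-theory class for each element of prime order is detected by matrix approximations. This covers all finitely embeddable groups, all MF groups, and all countable groups of diffeomorphisms of a closed connected manifold with nonzero Euler characteristic. It also covers finitely presented groups, constructed here, that are not finitely embeddable. Lower bounds for structure groups and for groups of positive scalar curvature metrics follow. For the reduced $C^*$-algebra we show that the statement is false: for each $d>1$ there is a finitely embeddable group with an element $g$ of order $d$ such that $d[p_g]=[1]$.

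\section{Introduction}

This paper asks how much of the torsion of a discrete group is remembered by the K-theory of its $C^*$-algebras. In the group ring, elements of different orders are told apart by summing coefficients over the solutions of $t^m=e$. These traces are usually unbounded. Our observation is that they are obtained from the canonical trace by Adams operations, and that Adams operations can be performed on matrix approximations even when the traces do not extend.

We now state the problem and our results. Let $G$ be a countable group, with maximal and reduced $C^*$-algebras $C^*(G)$ and $C_r^*(G)$. To an element $g$ of finite order $d$ we attach the projection
$$p_g=\frac1d\sum_{k=1}^d g^k .$$

\begin{con}[Weinberger--Yu \cite{WY}]
Let $g_1,\dots,g_n$ be nontrivial elements of $G$ with distinct finite orders. Then

\noindent (1) the classes $[p_{g_1}],\dots,[p_{g_n}]$ are linearly independent in $K_0(C^*(G))$;

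\noindent (2) their span meets the image of the assembly map $\mu:K_0^G(EG)\to K_0(C^*(G))$ only in $0$.
\end{con}

Weinberger and Yu proved this when $G$ is \emph{finitely embeddable into Hilbert space}. This means that each finite subset of $G$ maps to a group coarsely embeddable into Hilbert space, by a map preserving finite orders and all products that stay in the subset. They asked whether every countable group has this property. Gong \cite{G} and Samurka\c{s} \cite{Sa} later obtained lower bounds under assumptions of another kind, which restrict the growth of conjugacy classes so that the traces above can be used.

By a \emph{matrix corona} we mean a $C^*$-algebra $\cQ=\prod_n M_{k_n}/\bigoplus_n M_{k_n}$. Let $\bA$ be the ring of complex sequences modulo those that are eventually zero. Lifting projections and taking their ranks defines a homomorphism $\rank:K_0(\cQ)\to\bA$. Let $S=C_0(\RR^2)$ and let $\beta\in K_0(S)$ be the Bott class.

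\begin{defi}
A class $x\in K_0(A)$ is detectable if there is a $*$-homomorphism $\phi$ from $S\otimes A$ to a matrix corona such that $\rank\phi_*(\beta\times x)\neq0$. A countable group $G$ has detectable torsion if $[1]-[p_g]\in K_0(C^*(G))$ is detectable for every $g\in G$ of prime order.
\end{defi}

This condition concerns one class at a time, and that class is always nonzero because its canonical trace is nonzero. Our main result is the following.

\begin{theo}
Conjecture 1.1 holds for every group $G$ with detectable torsion. Moreover, for each $m\geq1$ there is a homomorphism $\theta_m:K_0(C^*(G))\to\QQ$ such that
$$\theta_m[p_g]=\frac{\gcd(m,d)}{d}$$
for every element $g$ of finite order $d\geq 1$.
\end{theo}

The next two results show that Theorem 1.3 strictly extends the theorem of Weinberger and Yu. We write UCT for the universal coefficient theorem in KK-theory.

\begin{theo}
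The following countable groups have detectable torsion:

\noindent (1) groups finitely embeddable into Hilbert space;

\noindent (2) subgroups of the unitary group of $\prod A_n/\bigoplus A_n$, where the $A_n$ are separable unital stably finite $C^*$-algebras satisfying the UCT;

\noindent (3) groups of diffeomorphisms of a closed connected smooth manifold with nonzero Euler characteristic.
\end{theo}

Part (2) includes all MF groups, that is, groups of unitaries in a matrix corona. Part (3) needs no discreteness, analyticity or common fixed point. It applies, for example, to every countable subgroup of ${\rm Diff}(S^2)$.

\begin{theo}
For each $n\geq3$ there is a finitely presented group containing $SL_n(\ZZ)$ that has detectable torsion and is not finitely embeddable into Hilbert space.
\end{theo}

Let $N_{fin}(G)$ be the number of integers $d>1$ that occur as orders of elements of $G$. As in \cite{WY}, $S(M)$ denotes the structure group of a manifold $M$, and $P(M)$ the group of concordance classes of its positive scalar curvature metrics.

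\begin{cor}
Let $M$ be a closed oriented manifold of dimension $4k-1$ $(k>1)$ whose fundamental group $G$ has detectable torsion. Then $S(M)$ has rank at least $N_{fin}(G)$. If $M$ is smooth and spin and has a metric of positive scalar curvature, then $P(M)$ has rank at least $N_{fin}(G)+1$.
\end{cor}

Weinberger and Yu left open whether their Theorems 2.2 and 2.3 hold for $C_r^*(G)$. These assert that the conjecture passes to finitely representable groups, that no nonzero multiple of $[p_g]$ lies in the image of $\mu$ when $g\neq e$, and that two elements of different orders give independent classes. The following theorem disproves all three reduced statements. In particular, the maximal completion cannot be replaced by the reduced one in Theorem 1.3.

\begin{theo}
For every $d>1$ there is a finitely generated group $G$, finitely embeddable into Hilbert space, with a cyclic subgroup $C$ of order $d$ such that
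$${\rm order}(g)\,[p_g]=[1]\quad\text{in }K_0(C_r^*(G))\qquad\text{for all }g\in C.$$
\end{theo}

The first failure of rational injectivity for reduced assembly without coefficients is due to OpenAI \cite{O1}, who killed a Bott class in a torsion free group. Our proof of Theorem 1.7 shares its plan with that paper: a tower of expanders is placed in a Cayley graph, the unwanted edges form a forest, and a class is cancelled by shifting along the tower. The use of linear codes on relator graphs is due to \cite{O2}; see also Yu \cite{Y}. The new features here are a nested sequence of codes, its scalar symmetry, and a nonabelian group built from it. We do not use any theorem of these three papers.

We do not settle Conjecture 1.1 for arbitrary groups, and we know of no group whose torsion is not detectable.

Theorem 1.3 is proved in Section 2 and applied to manifolds in Section 3. Section 4 contains the proofs of Theorems 1.4 and 1.5. Section 5 proves Theorem 1.7, using a graph constructed in the Appendix.

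\section{Finite part of K-theory for maximal group $C^*$-algebras}

In this section, we attach characters to matrix approximations and show that they admit products and Adams operations. The description of Adams operations by cyclic permutations goes back to Atiyah \cite{A}. A related construction in KK-theory is due to Izumi (see \cite{CEKN}). All tensor products in this section are maximal.

\begin{defi}
A cycle for $G$ is a triple $z=(B,b,\phi)$, where $B$ is a $C^*$-algebra, $b\in K_0(B)\otimes\CC$, and $\phi$ is a $*$-homomorphism from $B\otimes C^*(G)$ to a matrix corona. For $x\in K_0(C^*(G))$ we put $\langle z,x\rangle=\rank\phi_*(b\times x)\in\bA$.
\end{defi}

Let $C\subseteq G$ be a finite cyclic group. For $\eta\in\widehat C$, let $e_\eta\in\CC C$ be the minimal projection with $te_\eta=\eta(t)e_\eta$. We define the \emph{character} of $z$ by
$$\chi_z(t)=\sum_{\eta\in\widehat C}\eta(t)\langle z,[e_\eta]\rangle\qquad(t\in C).$$
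By additivity this does not depend on the choice of $C$ containing $t$. Thus $\chi_z$ is an $\bA$-valued function on the torsion elements of $G$, and
\begin{equation}\label{avg}
\langle z,[p_g]\rangle=\frac1d\sum_{k=1}^d\chi_z(g^k),\qquad d={\rm order}(g).
\end{equation}
The trivial representation gives a cycle with $B=\CC$ and character $1$.

\begin{lem}
The product of the characters of two cycles is the character of a cycle.
\end{lem}
\proof
Let $(B,b,\phi)$ and $(B',b',\phi')$ be cycles with coronas $\cQ$ and $\cQ'$. These two algebras have commuting images in the corona of the sequence $M_{k_n}\otimes M_{k_n'}$. Hence $\cQ\otimes\cQ'$ maps to that corona, and ranks multiply. Composing $\phi\otimes\phi'$ with the diagonal $\Delta:C^*(G)\to C^*(G)\otimes C^*(G)$ gives a cycle with algebra $B\otimes B'$ and class $b\times b'$. Its character is the product, since $\Delta(e_\eta)=\sum_{\omega\omega'=\eta}e_\omega\otimes e_{\omega'}$.
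\qed

\begin{lem}
Let $\chi$ be the character of a cycle $z=(S,\beta,\phi)$, and let $m\geq1$. Then $t\mapsto\chi(t^m)$ is the character of a cycle.
\end{lem}
\proof
Let $Z$ be cyclic of order $m$ with generator $\sigma$. It acts on $m$-fold tensor powers by cyclic permutation. For a $Z$-$C^*$-algebra $B$, put
$$L(B)=K_0^Z(B)\otimes_{R(Z)}\CC,$$
where $R(Z)\to\CC$ is evaluation at $\sigma$. Since $\CC$ is flat over $R(Z)$, the functor $L$ is half exact.

Suppose that an invariant projection is the sum of a $Z$-orbit of at least two mutually orthogonal projections. Its class is unchanged by multiplication by a nontrivial character of $Z$ that is trivial on the stabilizer. That character is not $1$ at $\sigma$, so the class vanishes in $L$.

For unital $B$ and a projection $p\in M_k(B)$, consider the invariant projection $p^{\otimes m}\in{\rm End}((\CC^k)^{\otimes m})\otimes B^{\otimes m}$. Its class depends only on the Murray--von Neumann class of $p$. By the preceding paragraph, the mixed terms of $(p\oplus p')^{\otimes m}$ vanish in $L$. We therefore have a natural additive map
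$$P:K_0(B)\to L(B^{\otimes m}),\qquad P[p]=[p^{\otimes m}].$$

Regard $\beta$ as a class for $S^+=C(S^2)$. Let $X\subseteq(S^2)^m$ be the set of points with some coordinate equal to $\infty$. The only point of $X$ fixed by $\sigma$ is $(\infty,\dots,\infty)$, and $P(\beta)$ restricts to $P(0)=0$ there. By Segal's localization theorem \cite{Se}, restriction to the fixed set of $\sigma$ is an isomorphism on $L$. So $P(\beta)$ vanishes in $L(C(X))$, and it is the image of a class $b\in L(S^{\otimes m})$.

Let $\cQ$ be the corona of $z$, and let $\cQ_m$ be the corona of the sequence $M_{k_n}^{\otimes m}$. The action of $Z$ on $\cQ_m$ is implemented by the permutation unitaries, and there is an equivariant $*$-homomorphism $\cQ^{\otimes m}\to\cQ_m$. Invariant projections over $\cQ_m$ lift to invariant projections. Hence a class in $K_0^Z(\cQ_m)$ determines a sequence of virtual representations of $Z$, up to finitely many terms. Taking the trace of $\sigma$ gives a map $\tr_\sigma:L(\cQ_m)\to\bA$. The trace of the cyclic permutation on $E^{\otimes m}$ is $\dim E$, so
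\begin{equation}\label{frob}
\tr_\sigma P(y)=\rank y\qquad(y\in K_0(\cQ)).
\end{equation}

Let $\Delta_m:C^*(G)\to C^*(G)^{\otimes m}$ be the diagonal, and put
$$\psi=\phi^{\otimes m}\circ({\rm id}\otimes\Delta_m):S^{\otimes m}\otimes C^*(G)\to\cQ_m .$$
This map is equivariant, with $Z$ acting trivially on $C^*(G)$. Fix a finite cyclic group $C\subseteq G$. For $\omega\in\widehat C$, define $\phi_\omega:S\to\cQ$ by $\phi_\omega(s)=\phi(s\otimes e_\omega)$, and extend it unitally to $S^+$. In the sum
$$\Delta_m(e_\eta)=\sum_{\omega_1\cdots\omega_m=\eta}e_{\omega_1}\otimes\cdots\otimes e_{\omega_m},$$
only the constant tuples survive in $L$. Naturality of $P$ and (\ref{frob}) give
\begin{equation}\label{adams}
\tr_\sigma\psi_*(b\times[e_\eta])=\sum_{\omega^m=\eta}\tr_\sigma(\phi_\omega^{\otimes m})_*b=\sum_{\omega^m=\eta}\langle z,[e_\omega]\rangle .
\end{equation}

It remains to write the left side as the pairing with a cycle. Put $B=S^{\otimes m}\rtimes Z$. Together with the permutation unitaries, $\psi$ defines a $*$-homomorphism $\psi':B\otimes C^*(G)\to\cQ_m$. Under the Green--Julg isomorphism, $\rank\psi'_*$ is the dimension of the invariant part of the virtual representations given by $\psi_*$. Let $\rho\in R(Z)\otimes\CC$ be the function equal to $m$ at $\sigma$ and to $0$ elsewhere. For any virtual representation $E$, the invariant part of $\rho E$ has dimension $\tr(\sigma|E)$. Lift $b$ to $\tilde b\in K_0^Z(S^{\otimes m})\otimes\CC=K_0(B)\otimes\CC$. The cycle $(B,\rho\tilde b,\psi')$ then pairs with $[e_\eta]$ as in (\ref{adams}). Its character at $t$ is $\sum_\omega\omega(t)^m\langle z,[e_\omega]\rangle=\chi(t^m)$.
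\qed

\medskip\noindent Proof of Theorem 1.3:

We first construct $\theta_m$. Since $\QQ$ is divisible, it is enough to show that every integral relation $\sum_i c_i[p_{g_i}]=0$ implies $\sum_i c_i\gcd(m,d_i)/d_i=0$, where $d_i$ is the order of $g_i$. Let $T$ be the union of the groups $\langle g_i\rangle$.

For each $s\in T-\{e\}$, choose $k_s$ such that $g=s^{k_s}$ has prime order $l$. Choose a cycle $(S,\beta,\phi)$ detecting $[1]-[p_g]$, and let $\chi_s$ be its character. After passing to a subsequence, we may assume that its pairing with $[1]-[p_g]$ has no zero term. Each term of the sequence $\chi_s(e)-\chi_s(g)$ has the form
$$\sum_{\zeta^l=1,\ \zeta\neq1}a_\zeta(1-\zeta),\qquad a_\zeta\in\ZZ,\quad\sum a_\zeta\neq0 .$$
As $l$ is prime, the numbers $1-\zeta$ are linearly independent over $\QQ$. So $\chi_s(e)-\chi_s(g)$ is invertible in $\bA$. Define
$$f(t)=\prod_{s\in T-\{e\}}\frac{\chi_s(t^{mk_s})-\chi_s(s^{k_s})}{\chi_s(e)-\chi_s(s^{k_s})}.$$
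Let $t\in T$. If $t^m=e$, then $f(t)=1$. Otherwise the factor with $s=t^m$ vanishes. Hence the average of $f$ over $\langle g_i\rangle$ is $\gcd(m,d_i)/d_i$. By Lemmas 2.2 and 2.3, $f$ is an $\bA$-linear combination of characters of cycles. The desired relation now follows from (\ref{avg}).

The functions $m\mapsto\gcd(m,d)$, for $d\geq1$, are linearly independent. Indeed, $\gcd(m,d)$ is the sum of Euler's function over the common divisors of $m$ and $d$. These functions are therefore related by an invertible triangular matrix to the indicator functions of the sets $d\ZZ$. This proves part (1) of the conjecture, and shows that $[1]$ may be added to the independent family.

For part (2), suppose that $\sum_ic_i[p_{g_i}]=\mu(y)$, where the $d_i$ are distinct and greater than one. The class $y$ comes from a finite connected subcomplex $X$ of $BG$. Fix $k>\dim X$. For $I\subseteq\{1,\dots,k\}$, let $\Delta_I:G\to G^k$ be the identity in the coordinates of $I$ and trivial in the others. On rational homology, $\sum_I(-1)^{|I|}\Delta_{I*}$ is, up to sign, the diagonal followed by the projection onto $\widetilde H_*(BG;\QQ)^{\otimes k}$. It therefore vanishes in degrees less than $k$. By the Chern character, $\sum_I(-1)^{|I|}\Delta_{I*}y$ is a torsion class.

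The group $G^k$ has detectable torsion, since an element of prime order keeps its order under some coordinate projection. Apply the assembly map of $G^k$, which is natural for group homomorphisms, and then the homomorphism $\theta_m$ of $G^k$. The element $\Delta_I(g_i)$ has order $d_i$ unless $I$ is empty, so we obtain
$$\sum_ic_i\Big(1-\frac{\gcd(m,d_i)}{d_i}\Big)=0\qquad\text{for all }m.$$
By the linear independence above, every $c_i$ is zero.
\qed

\section{Applications to non-rigidity and positive scalar curvature}

In this section, we deduce Corollary 1.6 from two results of Weinberger and Yu. Let $M$ be a closed oriented manifold of dimension $4k-1$ $(k>1)$ with fundamental group $G$.

By \cite[Theorem 1.5]{WY}, Conjecture 1.1 for $G$ implies that $S(M)$ has rank at least $N_{fin}(G)$. Together with Theorem 1.3, this gives the first assertion.

Suppose that $M$ is smooth and spin and has positive scalar curvature. By \cite[Theorem 4.1(2)]{WY}, the rank of $P(M)$ is at least the rank of the subgroup of $K_0(C^*(G))$ generated by all $[p_g]$, including $[p_e]=[1]$. The homomorphisms $\theta_m$ show that this rank is at least $N_{fin}(G)+1$. This gives the second assertion.

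\section{Groups with detectable torsion}

In this section, we prove Theorems 1.4 and 1.5. We begin with two ways of detecting a class. Note that $x$ is detectable whenever its image under some $*$-homomorphism is. Let $\mathcal U$ be the UHF algebra with $K_0(\mathcal U)=\QQ$, and let $\mathcal K$ denote the compact operators. For E-theory we refer to \cite{C,GHT}.

\begin{lem}
Let $A$ be separable and let $x\in K_0(A)$. If $\alpha_*(x)\neq0$ for some $\alpha$ in $E(A,\mathcal U)$ or $E(A,\CC)$, then $x$ is detectable. In particular, if $A$ satisfies the UCT, then every class of infinite order is detectable.
\end{lem}
\proof
We may assume that $\alpha\in E(A,\mathcal U)$. Suspend an asymptotic morphism representing $\alpha$, and compose it with the asymptotic morphism from $S$ to $\mathcal K$ that inverts the Bott class. We obtain an asymptotic morphism from $S\otimes A$ to $B=\mathcal U\otimes\mathcal K$ that sends $\beta\times x$ to $\pm\alpha_*(x)$. Evaluating at integer times gives a $*$-homomorphism $S\otimes A\to\prod B/\bigoplus B$.

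The algebra $B$ is the closure of an increasing union of full matrix algebras. By separability, the image lies in the corona of a sufficiently fast subsequence of them. The resulting ranks are eventually nonzero, because their images in $K_0(B)$ equal $\pm\alpha_*(x)$.

Under the UCT, every homomorphism $K_0(A)\to\QQ$ is induced by an element of $KK(A,\mathcal U)$. This gives the last assertion.
\qed

\begin{lem}
Let $A$ be separable and let $\pi:A\to\prod A_n/\bigoplus A_n$ be a $*$-homomorphism. Suppose that a projection $p\in A$ is sent to the class of a sequence of projections $p_n$, and that $[p_n]$ is detectable for infinitely many $n$. Then $[p]$ is detectable.
\end{lem}
\proof
Passing to subsequences, choose $\phi_n:S\otimes A_n\to\cQ^{(n)}$ for every $n$ such that no term of $\rank\phi_{n*}(\beta\times[p_n])$ is zero. We obtain a unital $*$-homomorphism
$$\Phi:(S\otimes A)^+\to\prod\cQ^{(n)}/\bigoplus\cQ^{(n)}.$$
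Its target is the algebra of bounded double sequences of matrices $(a_{n,j})$, modulo the ideal $J$ defined by $\lim_n\limsup_j\|a_{n,j}\|=0$. For each $n$, lift the projections representing $\phi_{n*}(\beta\times[p_n])$ to sequences of projections. Let $E$ be a separable algebra of double sequences that maps onto the image of $\Phi$ and contains the entries of these lifts.

Since $E\cap J$ is separable, we can choose $j(n)$ such that $\|a_{n,j(n)}\|\to0$ for all $a\in E\cap J$. Then $a\mapsto(a_{n,j(n)})$ defines a $*$-homomorphism from the image of $\Phi$ to a matrix corona. Its composition with $\Phi$ detects $[p]$.
\qed

\medskip
The argument for part (1) below is close to the way Kubota and Dadarlat use coarse embeddings to produce approximate representations (see \cite{D}). The class in part (3) is a form of Connes' transverse fundamental class \cite{C,HS}.

\medskip\noindent Proof of Theorem 1.4:

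Let $g\in G$ have prime order $l$.

(1) First suppose that $G$ is coarsely embeddable. By \cite[Theorem 5.4 and the proof of Theorem 6.1]{STY}, $G$ acts affinely on a compact metrizable convex set $X$ such that the groupoid $X\rtimes G$ acts properly on a field of affine Hilbert spaces. By Tu \cite{T}, such a groupoid satisfies the Baum--Connes conjecture, and its $C^*$-algebra satisfies the UCT. By Higson \cite{H}, convexity implies that $\CC\to C(X)$ induces an isomorphism on the topological side of the assembly map. Hence the composition
$$K_0^G(\underline EG)\to K_0(C^*(G))\to K_0(C(X)\rtimes_rG)$$
is an isomorphism. The class $[1]-[p_g]$ comes from the first group and has nonzero canonical trace. Its image in the last group therefore has infinite order, and Lemma 4.1 applies.

If $G$ is finitely embeddable, choose maps $f_n:F_n\to G_n$ as in the definition, where the finite sets $F_n$ contain $\langle g\rangle$ and increase to $G$. As in \cite{WY}, they define a $*$-homomorphism $C^*(G)\to\prod C^*(G_n)/\bigoplus C^*(G_n)$ that sends $1-p_g$ to the class of $(1-p_{f_n(g)})$. Now apply Lemma 4.2.

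(2) The image of $1-p_g$ in $\prod A_n/\bigoplus A_n$ is nonzero, so it lifts to projections of which infinitely many are nonzero. A nonzero projection in a stably finite unital algebra has infinite order in $K_0$. Apply Lemmas 4.1 and 4.2.

(3) Let $G\subseteq{\rm Diff}(M)$ and $n=\dim M$. Choose a metric invariant under $C=\langle g\rangle$. Since $M$ is connected, the derivative of a nontrivial $h\in C$ at a fixed point is not the identity. Its trace is thus one of finitely many algebraic integers different from $n$. Choose $q\in\ZZ[t]$ vanishing at these numbers, with $q(n)\neq0$.

Let $u\in KK^{O(n)}(\CC,C_0(\RR^n))$ be the de Rham symbol multiplied by the virtual representation $q(\CC^n)$. For an almost connected group, restriction to a maximal compact subgroup is surjective in equivariant KK-theory \cite[5.7]{K}. So $u$ lifts to $KK^{GL_n(\RR)}(\CC,C_0(\RR^n))$. The frame bundle of $T^*M$ is a $G$-equivariant principal $GL_n(\RR)$-bundle. The associated bundle construction \cite[Theorem 3.4]{K} turns this lift into an element of $KK^G(\CC,C_0(T^*M))$. Over $C$ the structure group reduces to $O(n)$. Hence the restriction of this element to $C$ is the symbol of the Euler characteristic operator twisted by $q(TM\otimes\CC)$.

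The tangent groupoid \cite[II.5]{C} is natural under diffeomorphisms. Its extension defines an element of $E^G(C_0(T^*M),\mathcal K(L^2(M)))$, where $L^2(M)$ is the space of half-densities. On finite subgroups this element induces the equivariant analytic index. Composing, we obtain an element of $E^G(\CC,\CC)$. Descent to maximal crossed products \cite{GHT}, followed by the trivial representation, gives $\alpha\in E(C^*(G),\CC)$. The restriction of $\alpha$ to $C^*(C)$ is the $C$-index of the twisted operator.

By the Lefschetz formula \cite{AS}, the character of this index at $h\in C$ is
$$\sum_F\chi(F)\,q(\tr dh|_F),$$
where $F$ runs over the components of the fixed set of $h$, and $\tr dh|_F$ is the trace of $dh$ on $T_xM$ for $x\in F$. This equals $q(n)\chi(M)$ for $h=e$, and $0$ otherwise. Hence
$$\alpha_*([1]-[p_g])=(1-1/l)\,q(n)\chi(M)\neq0,$$
and Lemma 4.1 applies.
\qed

\medskip\noindent Proof of Theorem 1.5:

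Osajda \cite{Os} constructs a finitely generated torsion free group $\Lambda$, presented by a sequence of labelled expanders that embed in its Cayley graph. The labellings are chosen one graph at a time, subject to finitely many checkable conditions. Starting with a computable sequence of graphs, they can therefore be found by search. Then $\Lambda$ is recursively presented, and we can enumerate words $c_1,c_2,\dots$ representing the elements $x^{-1}y$, where $x\neq y$ are vertices of the same expander. All $c_i$ have infinite order. The multiple HNN extension
$$\langle\Lambda,t_1,t_2,\dots\mid t_ic_it_i^{-1}=c_1\rangle$$
is torsion free and recursively presented. Every such group embeds in a finitely presented torsion free group $H$ \cite{Ch}. Let
$$G=H*_{\ZZ}SL_n(\ZZ),$$
where $c_1$ is identified with an elementary matrix. This group is finitely presented.

An element $g$ of prime order in $G$ is conjugate into $SL_n(\ZZ)$, so assume that it lies there. Choose a finite dimensional unitary representation $\rho$ of $SL_n(\ZZ)$ with $\rho(g)\neq1$. Its restriction to $\ZZ$ is homotopic to a trivial representation. By Pimsner's exact sequence \cite{P}
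$$KK(C^*(G),\CC)\to KK(C^*(H),\CC)\oplus KK(C^*(SL_n(\ZZ)),\CC)\to KK(C^*(\ZZ),\CC),$$
some class for $G$ restricts to $[\rho]$. Its value on $[1]-[p_g]$ is nonzero. By Lemma 4.1, $G$ has detectable torsion.

Suppose that $G$ were finitely embeddable. Apply the definition to a finite set containing $\langle g\rangle$, the generators and their inverses, and all prefixes of the relators and of a word for $g$. We obtain a homomorphism $f$ from $G$ to a coarsely embeddable group with $f(g)\neq e$. An elementary matrix normally generates $SL_n(\ZZ)$, so $f(c_1)\neq e$. It follows that $f(c_i)\neq e$ for all $i$. The expanders then map injectively, with Lipschitz constant one, to a Cayley graph of $f(\Lambda)$. The Poincar\'e inequality for expanders shows that $f(\Lambda)$ is not coarsely embeddable, which is a contradiction.
\qed

\section{Finite part of K-theory for reduced group $C^*$-algebras}

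In this section, we prove Theorem 1.7. By Dirichlet's theorem there is a prime $r\equiv1\pmod d$. Put $\FF=\ZZ/r\ZZ$. It suffices to treat $C=\FF^\times$.

Let $W_n=\FF^n$, included in $W_{n+1}$ as the vectors with last coordinate zero, and let $W=\bigcup W_n$. A \emph{piece} in a labelled graph is a path without backtracking whose label can also be read from a different initial vertex. The following proposition is proved in the Appendix.

\begin{prop}
Let $0<\epsilon<1/10$. There are integers $D\geq\epsilon^{-2}$, $k$, $n_0$ and $\ell_n\geq 2$, and a connected graph $\Theta$ with vertex set $\bigsqcup_{n\geq n_0}Y_n$, where the $Y_n$ are finite and each edge is directed from some $Y_n$ to $Y_{n+1}$, with the following properties.

\noindent (1) The edges are labelled by a finite set $\Sigma$, all of which is used, and $\Sigma$ is partitioned into $D$ colours. Each vertex has at most one incoming and one outgoing edge of each colour. Moreover $|\Sigma|\leq r^k$ and $|Y_{n_0}|\leq r^{n_0-k\sqrt{n_0}}$.

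\noindent (2) Let $A_n:\ell^2(Y_n)\to\ell^2(Y_{n+1})$ be the adjacency matrix divided by $D$, and let $\xi_n\in\ell^2(Y_n)$ be the constant positive unit vector. Then $\|A_n-\xi_{n+1}\xi_n^*\|\leq\epsilon$.

\noindent (3) For $v\in Y_n$, let $B_i(v)$ be the ball of radius $i\ell_n$ about $v$. Then $B_3(v)$ spans a tree with at most $\sqrt n$ vertices, and contains at most a fraction $\epsilon^2$ of any $Y_m$. Every piece that meets $B_3(v)$ has length less than $\ell_n$.

\noindent (4) There are a nonzero functional $\kappa$ on $V=\FF^k$ and linear maps $j_y:V\to W_n$ $(y\in Y_n)$ whose last coordinate is $\kappa$. For each $v$, the sum of the maps $j_y$ is injective on $\bigoplus_{y\in B_3(v)}V$. If $\lambda$ is a nonzero functional on $W_n$, then $\lambda j_y=0$ for at most $\epsilon^2|Y_n|$ vertices $y\in Y_n$.
\end{prop}

Let $\Gamma$ be the group generated by $\Sigma$ whose relators are the labels of the closed paths in $\Theta$. A choice of base vertex maps $\Theta$ to the Cayley graph of $\Gamma$. We call the translates $\alpha\Theta$ \emph{copies}, and denote them simply by $\alpha\in\Gamma$. Every edge lies in a copy. Balls are always taken inside the copy under discussion.

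Fix a vertex $o$. The copies containing $o$ have \emph{depth} $0$. A copy has depth $i+1$ if it meets a copy of depth $i$ and does not have depth at most $i$.

\begin{lem}
The copies are embedded. Two distinct copies that meet intersect in a tree, all of whose paths without backtracking are pieces. Each copy $\alpha$ has a vertex $v_\alpha$, equal to $o$ if the depth is $0$, such that:

\noindent (1) every copy of smaller depth that meets $\alpha$ contains $v_\alpha$;

\noindent (2) if distinct copies $\alpha,\alpha'$ of depth $i\geq1$ meet, then $\alpha\cap\alpha'$ meets a copy of depth $i-1$.

\noindent Copies of smaller depth meet $\alpha$ inside $B_1(v_\alpha)$, and other copies of the same depth meet $\alpha$ inside $B_2(v_\alpha)$.
\end{lem}
\proof
A closed path made of six pieces and starting at $v$ stays in the tree $B_3(v)$. So $\Theta$ satisfies the graphical $C(7)$ condition. Let $\Theta'$ be a large finite connected subgraph of $\Theta$, and let $\Gamma'$ be the group it presents. We use two known results about $\Gamma'$.

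First, the copies of $\Theta'$ embed, two of them have empty or connected intersection, three that meet pairwise have a common vertex, and their nerve is systolic \cite[Sections 6 and 7]{OP}. Second, consider the spheres about a simplex in a systolic complex. For a simplex in the sphere of radius $i\geq1$, the vertices of the sphere of radius $i-1$ adjacent to all of it form a nonempty simplex \cite[Section 7]{JS}.

Apply the second result to the simplex of copies containing $o$. For an edge of the nerve we obtain (2). For a vertex $\alpha$ of depth $i$, we obtain that $\alpha\cap\gamma\cap\gamma'\neq\emptyset$ whenever $\gamma$ and $\gamma'$ have depth $i-1$ and meet $\alpha$.

The group $\Gamma$ is the direct limit of the groups $\Gamma'$. Any finitely many copies and common vertices, together with chains of copies realizing their depths, lift to some $\Gamma'$ with the same depths. Hence embeddedness, connectedness of intersections, and the two conclusions just obtained also hold in $\Gamma$.

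A path without backtracking in two distinct copies is read from two different vertices of $\Theta$, so it is a piece. By Proposition 5.1(3), an intersection of two copies that meets $B_i(v)$, where $0\leq i\leq2$, is a subtree of $B_{i+1}(v)$.

Now let $\alpha$ have depth $i\geq1$. The trees $\alpha\cap\gamma$, for $\gamma$ of depth $i-1$ meeting $\alpha$, intersect pairwise. They all lie in the finite tree $B_2(v)$, where $v$ is a vertex of any one of them. By Helly's property for trees they have a common vertex $v_\alpha$. This proves (1), and the last assertion follows from (1) and (2).
\qed

\medskip
Put $\alpha^\circ=\alpha-B_2(v_\alpha)$. By Lemma 5.2, these sets of vertices are pairwise disjoint. Call an edge \emph{interior} if it is an edge of some $\alpha$ with both ends in $\alpha^\circ$.

\begin{lem}
Each edge that is not interior can be assigned to one of its ends in such a way that no vertex receives two edges.
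\end{lem}
\proof
Given such an edge $a$, choose a copy $\alpha$ of least depth $i$ containing it. Then $a$ lies in the tree $B_3(v_\alpha)$. Assign $a$ to its end $y$ farther from $v_\alpha$. If $y$ lay in a copy $\gamma$ of smaller depth, then $\alpha\cap\gamma$ would contain the geodesic from $y$ to $v_\alpha$, and hence $a$. So $i$ is the least depth of a copy containing $y$.

Suppose that $a'\subseteq\alpha'$ is also assigned to $y$. Then $\alpha'$ has depth $i$. If $\alpha'=\alpha$, clearly $a'=a$. Otherwise $\alpha\cap\alpha'$ contains a vertex $u$ that lies in a copy of depth $i-1$, or equals $o$ if $i=0$. The geodesic from $u$ to $v_\alpha$ avoids $y$. Hence $a$ is the first edge of the path from $y$ to $u$ in the tree $\alpha\cap\alpha'$. The same holds for $a'$, so $a=a'$.
\qed

\medskip
We now define the group. Take a copy $V_y$ of $V$ for every vertex $y\in\Gamma$, and a copy $W_\alpha$ of $W$ for every copy $\alpha$. Let $\widetilde N$ be their free product modulo the relations identifying $v\in V_y$ with $j_{y'}(v)\in W_\alpha$ whenever $y=\alpha y'$ with $y'\in\Theta$. Let $N$ be the quotient of $\widetilde N$ by the intersection of the kernels of all homomorphisms to free products of $\FF$-vector spaces. The group $\Gamma$ acts on $N$ by translating the indices, and $C$ acts by scalar multiplication on each $V_y$ and $W_\alpha$. Put
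$$G=N\rtimes(\Gamma\times C).$$
By Proposition 5.1(4), the images of the $j_y$ span $W$. So $G$ is finitely generated.

An abelian $N$ would not serve our purpose. In that case $C_r^*(G)$ would map onto $C_r^*(\Gamma)\otimes\CC C$, where the minimal projections of $\CC C$ have independent classes.

\begin{lem}
The group $G$ is finitely embeddable into Hilbert space.
\end{lem}
\proof
A nontrivial torsion element of $N$ survives in some free product of vector spaces. There it is conjugate into a factor, so it survives in the abelianization. Thus $[N,N]$ is torsion free, and $G\to N_{ab}\rtimes(\Gamma\times C)$ preserves finite orders.

Take a finite subset of the latter group that contains all powers of its torsion elements. It lifts to some $N_{ab}\rtimes(\Gamma'\times C)$ with its products, and hence its finite orders, preserved. Here $\Gamma'$ is as in the proof of Lemma 5.2. Finite graphical $C(7)$ presentations define hyperbolic groups \cite{Gr}. So $N_{ab}\rtimes(\Gamma'\times C)$ is an extension of exact groups. It is therefore exact, and hence coarsely embeddable.
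\qed

\medskip
The next lemma supplies homomorphisms on $N$. Given homomorphisms $\phi_\alpha:W_\alpha\to H$ for some of the copies, we call them \emph{compatible} if they induce a single map on each $V_y$. We call $y$ \emph{active} if that map is nontrivial.

\begin{lem}
Let $H$ be a free product of $\FF$-vector spaces. Let compatible homomorphisms $\phi_\gamma:W_\gamma\to H$ be given for all copies $\gamma$ of depth $0$. Suppose that in each such copy the ball $B_3(o)$ has at most one active vertex, and that this vertex is adjacent to $o$. Then the $\phi_\gamma$ extend to a homomorphism $N\to H$.
\end{lem}
\proof
We extend by induction on the depth. We maintain the condition that, for $\gamma$ of positive depth, each active vertex of $B_3(v_\gamma)$ lies in a copy of smaller depth. Let $\alpha$ have depth $i+1$. Call a vertex of $\alpha$ \emph{old} if it lies in a copy of depth $i$. We claim that all old active vertices of $\alpha$ lie in a single copy of depth $i$.

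Let $y\in\alpha\cap\gamma$ be active, where $\gamma$ has depth $i$. Suppose first that $y\notin B_3(v_\gamma)$. Since $v_\alpha\in\alpha\cap\gamma$, we have $v_\alpha\notin B_2(v_\gamma)$. So $v_\alpha$ lies in no other copy of depth $i$. By Lemma 5.2(1), $\gamma$ is the only copy of depth $i$ that meets $\alpha$, and the claim holds.

No vertex of $\alpha$ lies in a copy of depth less than $i$. So the only remaining case is that $i=0$ and all old active vertices are adjacent to $o$. Let $y\in\gamma$ and $y'\in\gamma'$ be two of them, with $\gamma\neq\gamma'$. The tree $\alpha\cap\gamma$ contains $y$ and $v_\alpha$, but not $o$. Therefore the path from $o$ to $v_\alpha$ in $\gamma\cap\gamma'$ begins with the edge from $o$ to $y$. The same holds for $y'$, so $y=y'$. This proves the claim.

The groups $V_y$ at the old vertices thus map into one vector space $\phi_\gamma(W_\gamma)$. By Proposition 5.1(4), there is a linear map $\phi_\alpha$ into this space that has the prescribed values at the old vertices and is trivial at all other vertices of $B_3(v_\alpha)$. Two copies of depth $i+1$ meet only inside their balls $B_2$, so these choices are compatible. We obtain a homomorphism on $\widetilde N$, and it factors through $N$ by definition.
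\qed

\medskip
Fix a primitive $r$-th root of unity, and use it to identify functionals on $\FF$-vector spaces with characters. For $c\in\FF$, let $e_y^c\in\CC N$ be the image of the minimal projection of $\CC V_y$ associated with $c\kappa$. Let $p_{\alpha,n}^c\in\CC N$ be the image of the minimal projection of the group algebra of $W_n\subseteq W_\alpha$ associated with $c$ times the last coordinate. Then
\begin{equation}\label{split}
p^0_{\alpha,n}=\sum_{c\in\FF}p^c_{\alpha,n+1},
\end{equation}
and the summands are orthogonal.

\begin{lem}
For any vertex $o$, the following sums have norm at most $4$ in $C_r^*(N)$:

\noindent (1) $\sum e_y^c$, over the other ends $y$ of the edges at $o$ with a given colour and orientation;

\noindent (2) $\sum p^0_{\alpha,n_0}$, over the copies $\alpha$ with $o\in\alpha Y_{n_0}$.
\end{lem}
\proof
Each sum has the form $q_1+\dots+q_t$, where $q_i$ projects onto an eigenspace of a finite abelian subgroup $N_i\subseteq N$. We first find a homomorphism $\phi:N\to H_1*\dots*H_t$ such that $\phi(N_i)$ is a subgroup of $H_i$ of order at least $t$.

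In case (1), let $y_1,\dots,y_t$ be the ends. By Lemma 5.2, a copy containing $o$ and $y_i$ contains the edge between them. By Proposition 5.1(1), the $y_i$ are distinct, and a copy containing $o$ contains at most one of them. Take $H_i=V$. If $\gamma$ contains $o$ and $y_i$, choose $\phi_\gamma:W_\gamma\to H_i$ to be the identity on $V_{y_i}$ and trivial at the other vertices of $B_3(o)$.

In case (2), let $\gamma_1,\dots,\gamma_t$ be the copies in the sum. Let $H_i$ be the quotient of $W_{\gamma_i}$ by the span of the $V_y$ with $y\in B_3(o)$, and let $\phi_{\gamma_i}$ be the quotient map. This span has dimension at most $k\sqrt{n_0}$.

In both cases let the remaining $\phi_\gamma$ be trivial. Copies of depth $0$ meet inside $B_1(o)$, so the maps are compatible and Lemma 5.5 gives $\phi$. The bounds on the orders follow from Proposition 5.1(1).

Let $O_i\subseteq N$ consist of the elements whose image is a reduced word beginning in $H_i$. These sets are disjoint, and at most a fraction $1/t$ of each coset $N_ix$ lies outside $O_i$. A vector $h_i\in q_i\ell^2(N)$ has constant modulus on these cosets, so $\|h_i-1_{O_i}h_i\|\leq t^{-1/2}\|h_i\|$. It follows that
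\begin{equation}\label{bessel}
\Big\|\sum_ih_i\Big\|\leq2\Big(\sum_i\|h_i\|^2\Big)^{1/2},
\end{equation}
which is equivalent to $\|\sum q_i\|\leq4$.
\qed

\medskip
Represent $C_r^*(N\rtimes\Gamma)$ faithfully on $\ell^2(N)\otimes\ell^2(\Gamma)$, so that the group ring consists of the finite propagation matrices $(T_{y',y})$ over $\CC N$ with $T_{\gamma y',\gamma y}=\gamma(T_{y',y})$. Let $\xi_{\alpha,n}\in\ell^2(\Gamma)$ be the vector $\xi_n$ placed on the copy $\alpha$. We define the following elements of the group ring:
$$T_c=\frac1D\sum_{y\to y'}e^c_{y'}e^0_y\otimes\delta_{y'}\delta_y^*,\qquad R=\sum_\alpha p^0_{\alpha,n_0}\otimes\xi_{\alpha,n_0}\delta_\alpha^*,$$
$$p=\sum_\alpha p^0_{\alpha,n_0}\otimes\delta_\alpha\delta_\alpha^* .$$
The first sum is over the directed edges of the Cayley graph. The projection $p$ is the element $p^0_{e,n_0}$ of $\CC N$. In $\CC G$, the group $C$ commutes with $T_0$, $R$ and $p$, and it permutes the $T_c$ with $c\neq0$ simply transitively.

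\begin{prop}
There are partial isometries $U_c$ $(c\in\FF)$ and $U$ on $\ell^2(N)\otimes\ell^2(\Gamma)$ with $\|T_c-U_c\|\leq 8\epsilon$ and $\|R-U\|\leq 4\epsilon$, such that
\begin{equation}\label{rel}
U_cU_{c'}^*=0\ \ (c\neq c'),\qquad\sum_cU_c^*U_c=U_0U_0^*+UU^*,\qquad U^*U=p .
\end{equation}
\end{prop}
\proof
Let $\xi^\circ_{\alpha,n}$ be the restriction of $\xi_{\alpha,n}$ to $\alpha^\circ$, normalized to have norm one. These vectors are orthonormal, and $\|\xi^\circ_{\alpha,n}-\xi_{\alpha,n}\|\leq2\epsilon$ by Proposition 5.1(3). Put
$$U_c=\sum_\alpha\sum_{n\geq n_0}p^c_{\alpha,n+1}\otimes\xi^\circ_{\alpha,n+1}(\xi^\circ_{\alpha,n})^*,\qquad U=\sum_\alpha p^0_{\alpha,n_0}\otimes\xi^\circ_{\alpha,n_0}\delta_\alpha^* .$$
The relations (\ref{rel}) follow from (\ref{split}). For $h=(h_\alpha)$, the value of $(R-U)h$ at a vertex $y$ is
$$\sum_{\alpha:\ y\in\alpha Y_{n_0}}(\xi_{\alpha,n_0}-\xi^\circ_{\alpha,n_0})(y)\,p^0_{\alpha,n_0}h_\alpha .$$
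Applying (\ref{bessel}) at each $y$ and summing squares gives $\|R-U\|\leq4\epsilon$.

Using Lemma 5.3, write $T_c=T^\circ+T'+T''$. The three terms come from the interior edges, the edges assigned to their initial vertex, and the edges assigned to their terminal vertex. The matrix $T'$ has at most one nonzero entry in each column. So $T'T'^*$ is diagonal, and its entry at $x$ is at most $D^{-2}e^c_x(\sum_{y\to x}e^0_y)e^c_x$. By Lemma 5.6(1), this has norm at most $4/D$. Hence $\|T'\|\leq2\epsilon$. The same argument, applied to $T''^*T''$, gives $\|T''\|\leq2\epsilon$.

Next consider the part of $T_c$ given by the edges of one copy $\alpha$ from level $n$ to level $n+1$. Its entries come from the commutative algebra $\CC W_{n+1}$. At a functional $\lambda$ on $W_{n+1}$ it equals $1_{Z'}A_n1_Z$, where
$$Z=\{y\in Y_n:\lambda j_y=0\},\qquad Z'=\{y\in Y_{n+1}:\lambda j_y=c\kappa\}.$$
If $\lambda$ is nonzero on $W_n$, then this operator has norm at most $2\epsilon$, by parts (2) and (4) of Proposition 5.1. Otherwise $\lambda$ is $c'$ times the last coordinate, and the operator is $A_n$ for $c'=c$ and $0$ for $c'\neq c$. So this part of $T_c$ is within $2\epsilon$ of $p^c_{\alpha,n+1}\otimes\xi_{\alpha,n+1}\xi_{\alpha,n}^*$.

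The operator $T^\circ$ is the sum of the compressions of these parts to the sets $\alpha^\circ$. The compressions have pairwise orthogonal domains and pairwise orthogonal ranges. Therefore $\|T^\circ-U_c\|\leq2\epsilon+\epsilon^2$, which completes the proof.
\qed

\medskip\noindent Proof of Theorem 1.7:

We use the following observation. Let $f$ be a minimal projection of $\CC C$. Suppose that the $|C|$ conjugates under $C$ of a projection $q$ are mutually orthogonal, with sum $E$. Then $|C|^{1/2}qf$ is a partial isometry from $Ef$ to $q$. In particular, $[Ef]$ does not depend on $f$.

Carry out the construction for a sequence $\epsilon_j\to0$, obtaining groups $G_j$. In $B=\prod C_r^*(G_j)/\bigoplus C_r^*(G_j)$, Proposition 5.7 shows that the elements $T_c$ and $R$ are partial isometries satisfying (\ref{rel}). Put $E=\sum_{c\neq0}T_c^*T_c$. Multiplying the middle relation by $f$ gives
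$$[T_0^*T_0f]+[Ef]=[T_0T_0^*f]+[RR^*f]\quad\text{in }K_0(B).$$
Since $f$ commutes with $T_0$ and $R$, this says that $[Ef]=[pf]$. By the observation, $[pf]$ does not depend on $f$. Stable equivalences of projections in $B$ lift to all sufficiently large $j$. So $[pf]\in K_0(C_r^*(G))$ does not depend on $f$, where $G=G_j$ and $j$ is large.

The projection $1-p$ is the sum of the projections associated with the nonzero functionals on $W_{n_0}$, and $C$ permutes these functionals freely. By the observation again, $[(1-p)f]$ does not depend on $f$. Hence all minimal projections of $\CC C$ have the same class in $K_0(C_r^*(G))$. If $g\in C$ has order $m$, then $p_g$ is the sum of $|C|/m$ of them, and therefore $m[p_g]=[1]$. Together with Lemma 5.4, this proves the theorem.
\qed

\section{Appendix}

This appendix contains the proof of Proposition 5.1. Choose $\delta>0$ small in terms of $\epsilon$. Take $D\geq9\delta^{-2}$, and put
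$$a=\frac1{\log(4D)},\qquad\ell_n=\Big\lfloor\frac{a\log n}{10}\Big\rfloor .$$
In each step we may discard finitely many levels.

\medskip\noindent{\it The graph.}
Let level $n$ be a copy of $\{1,\dots,n^3\}$. Independently for each $n$, choose $D$ independent uniform permutations of $\{1,\dots,(n+1)^3\}$. By Bordenave and Collins \cite{BC}, the norm of their average on the complement of the constants converges in probability to $2\sqrt{D-1}/D$. We condition on this norm being at most $\delta$. For large $n$, this event has probability at least $1/2$. Join each vertex of level $n$ to its image in level $n+1$ under the $i$-th permutation, by an edge of colour $i$. For large $n$, the inequality in (2) holds with $2\delta$ in place of $\epsilon$.

Fix a vertex of level $n$ and a word of $\ell\leq a\log n$ colours and orientations. Before conditioning, the probability that this word traces a simple cycle is at most $2/n^3$, as one sees by exposing its last edge last. Conditioning multiplies this by at most $2^\ell$. There are at most $(2D)^\ell$ words. So the vertex lies on a cycle of length at most $a\log n$ with probability at most
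$$\sum_{\ell\leq a\log n}\frac{2(4D)^\ell}{n^3}\leq\frac4{n^2}.$$
By Markov's inequality and the Borel--Cantelli lemma, almost surely such vertices form at most a fraction $\delta$ of every sufficiently high level. Delete them. Every cycle through a vertex of level $n$ now has length greater than $a\log n$. For large $n$, it follows that $B_3(v)$ spans a tree with at most $2(2D)^{3\ell_n}\leq\sqrt n$ vertices.

\medskip\noindent{\it The labels.}
We use the following case of Osajda's theorem \cite{Os}; see also \cite{EG}. Let $X_j$ be finite connected graphs of uniformly bounded degree, with girths $g_j$ and diameters $O(g_j)$. Suppose that $\lfloor g_j/10\rfloor$ is greater than one and strictly increasing. Then the $X_j$ can be labelled by one finite alphabet so that a path without backtracking in $X_j$, of length at least $g_j/10$, has a label that occurs on no other such path in the family.

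Let $\Theta_j$ be the subgraph on the levels with $2^j\leq\log n<2^{j+2}$. It has $\exp(O(2^j))$ vertices and no cycle of length at most $a2^j$. Attach a path of length $2^j$ to each of its vertices. Make the free ends the leaves of a binary tree of depth $O(2^j)$, and attach a cycle of length $\lfloor a2^j\rfloor$ at the root. The resulting graphs $X_j$ have girth $\lfloor a2^j\rfloor$, and for large $j$ they satisfy the hypotheses above.

Graphs $\Theta_j$ whose indices have the same parity are disjoint. Label each directed edge of our graph by a triple: its colour, its label in an even $\Theta_j$, and its label in an odd $\Theta_j$. We use a blank symbol when there is no such $\Theta_j$. Let $\Sigma$ be the set of these triples.

For $v$ of high level $n$, choose $j$ with $2^{j+1/2}\leq\log n<2^{j+3/2}$. A path without backtracking of length $\ell_n$ that meets $B_3(v)$ lies in $\Theta_j$, and $\ell_n\geq g_j/10$. A path with the same label has no blank in the coordinate of that parity, so it lies in a single $\Theta_{j'}$. By Osajda's theorem the two paths coincide. This gives the bound on pieces in (3).

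\medskip\noindent{\it The linear maps.}
Choose $k$ with $r^k\geq\max(|\Sigma|,2/\delta)$, and fix $\kappa\neq0$. For $y$ of level $n$, choose the first $n-1$ coordinates of $j_y$ independently and uniformly.

If $\lambda$ is a nonzero multiple of the last coordinate of $W_n$, then $\lambda j_y$ never vanishes. For any other nonzero $\lambda$, the functionals $\lambda j_y$ are independent and uniform. By Hoeffding's inequality, more than $\delta n^3$ of them vanish with probability at most $\exp(-\delta^2n^3/2)$.

For $v$ of level $n$, the first $\lfloor n/2\rfloor$ coordinates of the sum of the $j_y$, $y\in B_3(v)$, form a uniform random linear map. It fails to be injective with probability at most $r^{k\sqrt n-\lfloor n/2\rfloor}$.

At level $n$ there are $r^n$ choices of $\lambda$ and at most $n^3$ choices of $v$. The probabilities are therefore summable, and almost surely neither failure occurs at any sufficiently high level.

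\medskip\noindent{\it Connectedness.}
Choose $n_0$ large and discard the levels below it. After the deletions, each normalized adjacency matrix is within $\eta=O(\sqrt\delta)$ of $\xi_{n+1}\xi_n^*$. It is block diagonal with respect to the components of the graph between the two levels. Hence there are unit vectors $u,u'$, supported in one component, with $\langle A_nu,u'\rangle\geq1-\eta$. Then $|\langle u,\xi_n\rangle|$ and $|\langle u',\xi_{n+1}\rangle|$ are at least $1-2\eta$. So this component contains at least a fraction $(1-2\eta)^2>1/2$ of both levels.

Consecutive such components meet, so they all lie in one component $\Theta$ of the whole graph. Its levels $Y_n$ satisfy $|Y_n|\geq(1-O(\sqrt\delta))n^3$. Remove the unused labels from $\Sigma$. If $\delta$ is small and $n_0$ is large, the estimates above give (1)--(4) for $\Theta$.
\qed

\end{document}
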